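\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eoe}{\hfill$\diamond$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A strict Kostant theorem for higher gerbes}
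\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krepski and Vaughan identified the Poisson Lie 2-algebra of a closed 3-form on a manifold with the multiplicative vector fields that preserve the connective structure of a prequantum bundle gerbe up to a gauge transformation. We remove the gauge transformation, and we do so in every degree and over every differentiable higher stack. For $n\ge2$, an $(n-1)$-gerbe with $k$-connection over a simplicial manifold has a canonical finite-dimensional presentation on which the multiplicative vector fields preserving the connection \emph{exactly} form a dg Lie algebra quasi-isomorphic to the Poisson $L_\infty$-algebra of the curvature. For bundle gerbes over a $d$-manifold a submersion of dimension $2d$ suffices, and this is optimal for volume forms in dimension three. For an $m$-shifted symplectic base, the symmetries are identified with the functions on the base, shifted by $m$ and truncated.
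\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a symplectic manifold, and let $P\to M$ be a circle bundle with a connection $\gamma$ of curvature $\omega$. A theorem of Kostant \cite{Kos} identifies the Poisson algebra $C^\infty(M)$ with the Lie algebra of \emph{infinitesimal quantomorphisms}
\[
\{v\in\mathfrak X(P)\mid L_v\gamma=0\}.
\]
One degree higher, $\omega$ becomes a closed 3-form $\chi$, the Poisson algebra becomes Rogers' Lie 2-algebra \cite{Rog}, and $(P,\gamma)$ becomes a bundle gerbe with connective structure $(B,\gamma)$. Krepski and Vaughan \cite[Theorem 5.1]{KV} proved that Rogers' algebra is quasi-isomorphic to a Lie 2-algebra whose objects are multiplicative vector fields $(\mathbf x,\mathbf p)$ on the gerbe, together with a 1-form $\alpha$ such that
\begin{equation}\label{e:weak}
L_{\mathbf x}B=d\alpha,\qquad L_{\mathbf p}\gamma=\delta\alpha .
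\end{equation}
Sevestre and Wurzbacher \cite{SW} obtained a similar result for lifting gerbes, and Djounvouna and Krepski \cite{DK} treated symmetries that preserve less of the connective structure. Earlier, Collier \cite{Col} had studied infinitesimal symmetries of gerbes as stacks, and Fiorenza, Rogers and Schreiber \cite{FRS} had proved the comparison with Rogers' algebra in all degrees, for a dg Lie algebra defined by \v Cech--Deligne data. Bunk, M\"uller, Nuiten and Szabo \cite{BMNS} have recently approached such symmetries through derived geometry.

In these results the base is a manifold, and a symmetry is \emph{weak}: it preserves the connection only up to a gauge transformation, as in \eqref{e:weak}. We show that neither restriction is necessary.

\bigskip

To see how $\alpha$ can be removed, take a gerbe given by \v Cech data on a cover $\{U_i\}$. Replace each $U_i$ by $T^*U_i$, with its tautological 1-form $\lambda_i$, and replace $(B,\gamma)$ by $(B+d\lambda,\gamma+\delta\lambda)$. The result is an isomorphic gerbe. A vector field on $U_i$ has a cotangent lift preserving $\lambda_i$, while translation of the fibres by $\alpha_i$ changes $\lambda_i$ by $\alpha_i$. The difference of the two turns a solution of \eqref{e:weak} into a vector field that preserves the new forms exactly. The question is whether this accounts for all exact symmetries, up to coherent homotopy.

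We prove that it does, in the following generality. Let $X$ be any simplicial manifold, for example a Lie $\infty$-groupoid presenting a differentiable higher stack. Let $n\ge 2$ and $0\le k\le n$, and let $P\to X$ be an $(n-1)$-gerbe with connection forms $A^1,\dots,A^k$ and curvature $\omega$. The construction above generalizes to a \emph{cotangent presentation} $(\hat P,\hat A)$ of the same gerbe. Our main result, Theorem \ref{t:main}, gives explicit quasi-isomorphisms, involving no choices,
\[
\LL(X,\omega)\;\simeq\;\XX(P;A)\;\simeq\;\QQ(\hat P;\hat A).
\]
Here $\LL(X,\omega)$ is a Poisson $L_\infty$-algebra extending that of Rogers, and $\XX(P;A)$ is the dg Lie algebra of weak symmetries. The dg Lie algebra $\QQ(\hat P;\hat A)$ consists of the multiplicative vector fields $v$ on $\hat P$, and their higher homotopies, that satisfy Kostant's equations
\[
L_v\hat A^1=\dots=L_v\hat A^k=0 .
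\]
We assume no properness or non-degeneracy, and we do not require $v$ to be projectable or invariant under the structure group. For $n=k=2$ and $X$ a submersion groupoid, the first equivalence recovers the theorem of Krepski and Vaughan. To our knowledge, the second is new even in that case.

A change of presentation cannot be avoided. For a bundle gerbe over a $d$-manifold we obtain a submersion of dimension $2d$, and Theorem \ref{t:sharp} shows that no smaller dimension will do when the curvature is a volume form on a 3-manifold. Finally, for the prequantization of a shifted symplectic structure, Theorem \ref{t:shifted} identifies the vector fields preserving a single connection 1-form with the cocycles of smooth functions on the base. This is the direct analogue of Kostant's statement.

\subsection*{Organization of the paper}
\textbf{Section \ref{s:prelim}} fixes notation and proves two lemmas on simplicial vector spaces. \textbf{Section \ref{s:gerbes}} introduces weak and strict symmetries of higher gerbes and compares them using the cotangent presentation. \textbf{Section \ref{s:poisson}} constructs the Poisson $L_\infty$-algebra and relates it to that of Rogers. \textbf{Section \ref{s:main}} proves the main theorem and applies it to manifolds and to shifted symplectic structures. The \textbf{Appendix} contains a consequence of non-degeneracy needed for the second application.

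\section{Preliminaries and notation}\label{s:prelim}

Manifolds are finite-dimensional, Hausdorff and second countable. Let $X$ be a simplicial manifold with face maps $\partial_i$. For $x\in X_p$ and a monotone map $\sigma:[q]\to[p]$, we write $x\sigma\in X_q$. We call $X$ a \emph{Lie $\infty$-groupoid} if its horn maps are surjective submersions \cite{Zhu}; this is needed only in Section \ref{ss:shifted} and the Appendix. Manifolds are viewed as constant simplicial manifolds, and Lie groupoids are identified with their nerves.

The complex $\Omega(X)$ has degree $\ell$ part $\bigoplus_{p+j=\ell}\Omega^j(X_p)$ and differential $D=\delta+(-1)^pd$, where $\delta=\sum(-1)^i\partial_i^*$. The component of $\phi\in\Omega(X)$ of form degree $j$ is written $\phi^j$, and $F^j$ is the subcomplex of form degree at least $j$. For a fixed $k\ge0$ we put
\[
\Omega_{\le k}=\Omega/F^{k+1},\qquad \Omega_{[1,k]}=F^1/F^{k+1},
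\]
and $\equiv$ denotes congruence modulo $F^{k+1}$.

Let $f:Y\to X$ be a simplicial map. For a subcomplex $\Sigma\subset\Delta^p$, let $Y_\Sigma$ be the set of pairs consisting of $x\in X_p$ and a lift of $x|_\Sigma$ to $Y$. The map $f$ is a \emph{hypercover} if all matching maps $Y_p\to Y_{\partial\Delta^p}$ are surjective submersions. If $\Sigma'$ is obtained from $\Sigma$ by adding one $q$-dimensional face, then $Y_{\Sigma'}\to Y_\Sigma$ is a base change of the $q$th matching map. By induction, each $Y_\Sigma$ is then a manifold, with tangent bundle $(TY)_\Sigma$. Hypercovers generate Morita equivalence.

We use cohomological descent in the following form: a hypercover induces a quasi-isomorphism on each complex $(\Omega^j(X_\bullet),\delta)$, and hence on $\Omega_{\le k}$ and $\Omega_{[1,k]}$. Indeed, $\Omega^j$ is a sheaf on the site of manifolds that is acyclic on every manifold. So this complex computes $\operatorname{Ext}^*(\ZZ[X],\Omega^j)$, and $\ZZ[Y]\to\ZZ[X]$ is a quasi-isomorphism on stalks.

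Put $X^{(r)}=X\times\Delta^r$. Its $p$th manifold contains one copy of $X_p$ for each monotone $\sigma:[p]\to[r]$. Bundles and forms on $X$ are pulled back to $X^{(r)}$ without change of notation. A subscript $\bullet$ on a construction denotes the simplicial object obtained by applying it to the $X^{(r)}$, $r\geq0$. We write $N$ for normalized chains, and call a map of simplicial vector spaces a weak equivalence if it is a quasi-isomorphism on $N$.

For a simplicial vector bundle $V\to X$, let $\Gamma(X,V)$ be the space of families of sections of the $V_p\to X_p$ that commute with the \emph{face} maps. As for the forms in $\Omega(X)$, we impose no condition involving degeneracies.

\begin{lemma}\label{l:lift}
Let $V\to V'$ be a morphism of simplicial vector bundles over $X$ that is a trivial Kan fibration of the underlying simplicial sets. Then $\Gamma_\bullet(X,V)\to\Gamma_\bullet(X,V')$ is a trivial Kan fibration.
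\end{lemma}
\begin{proof}
For $\Sigma\subset\Delta^p$, let $V_\Sigma\to X_p$ consist of the vectors in $V'_p$ together with a lift to $V$ over $\Sigma$. The fibrewise linear maps $V_p\to V_{\partial\Delta^p}$ are onto by hypothesis. Adding one face at a time shows inductively that the $V_\Sigma$ are vector bundles, so these maps have smooth right inverses. Given a section of $V'$ over $X\times\Delta^r$, these right inverses extend a lift over $X\times\partial\Delta^r$ to a lift over $X\times\Delta^r$, by induction on $p$.
\end{proof}

Call a simplicial cochain complex $C_\bullet$ \emph{admissible} if each $C^i_\bullet$ is contractible and all simplicial structure maps are quasi-isomorphisms. The complexes $(\Omega^j(X^{(\bullet)}),\delta)$, $\Omega_{\le k}(X^{(\bullet)})$ and $\Omega_{[1,k]}(X^{(\bullet)})$ are admissible. This is because forms on $X\times\partial\Delta^r$ extend by zero to $X^{(r)}$, and $X^{(r)}\to X$ is a simplicial homotopy equivalence.

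\begin{lemma}\label{l:les}
Let $C_\bullet$ be admissible, with differential $D$, cocycles $Z^*_\bullet$ and cohomology $H^*$. Then $\pi_iZ^n_\bullet\cong H^{n-i}$ for $i\ge0$. If $c:W_\bullet\to Z^n_\bullet$ is a simplicial linear map, then $\fp=\{(w,\beta)\in W\oplus C^{n-1}\mid c(w)=D\beta\}$ fits into a natural exact sequence
\[
\cdots\to\pi_{i+1}W\to H^{n-i-1}\to\pi_i\fp\to\pi_iW\to H^{n-i}\to\cdots\to\pi_0W\to H^n .
\]
\end{lemma}
\begin{proof}
The cokernel of $c-D:W\oplus C^{n-1}\to Z^n$ is a quotient of the constant simplicial vector space $H^n$. So $N(c-D)$ is onto in positive degrees. Its kernel $N\fp$ therefore lies in a long exact sequence with $\pi_*(W\oplus C^{n-1})=\pi_*W$ and $\pi_*Z^n$, ending at $\pi_0Z^n$. Since $\pi_0C^{n-1}=0$, we have $\pi_0Z^n=H^n$. The case $W=0$ gives $\pi_{i+1}Z^n\cong\pi_iZ^{n-1}$.
\end{proof}

Our $L_\infty$-algebras are homologically graded, with the signs of \cite{FRS}, and $\simeq$ denotes a zigzag of $L_\infty$-quasi-isomorphisms. The shuffle map makes $N$ a lax symmetric monoidal functor. Hence $N$ takes simplicial Lie algebras to dg Lie algebras \cite{Qui}. In the same way it takes a simplicial $L_\infty$-algebra (with strict structure maps) to an $L_\infty$-structure on the total complex, and similarly for $L_\infty$-morphisms whose components commute with the simplicial structure maps.

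\section{Higher gerbes and their infinitesimal symmetries}\label{s:gerbes}

In this section we define weak and strict symmetries of a higher gerbe. We show that weak symmetries can be taken to be invariant under the structure group (Proposition \ref{p:inv}), and that they become strict on the cotangent presentation (Theorem \ref{t:strict}). From now on,
\[
n\ge2,\qquad m=n-1,\qquad 0\le k\le n .
\]

\subsection{Higher gerbes with connection}

Let $K_p$ be the torus of $S^1$-valued $m$-cocycles on the simplex $\Delta^p$, viewed as functions of its $m$-dimensional faces. These form the simplicial Lie group $K=K(S^1,m)$. The group $K_p$ is trivial for $p<m$, and $K_m=S^1$. We identify $\operatorname{Lie}(S^1)$ with $\RR$.

\begin{definition}
An \emph{$m$-gerbe} over $X$ is a simplicial map $\pi:P\to X$ with a simplicial $K$-action making each $P_p\to X_p$ a principal $K_p$-bundle. A \emph{$k$-connection} is an element $A\in F^1\Omega^n(P)$ such that $A^1\in\Omega^1(P_m)$ is a principal connection and $DA\in F^{k+1}$.
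\end{definition}

Since $P_p=X_p$ for $p<m$, the forms $A^2,\dots,A^n$ are basic, as is every element of $F^1\Omega^m(P)$. The forms $dA^1$ and $\delta A^1$ are also basic, the latter because $K_{m+1}$ consists of cocycles. Hence $DA=\pi^*\omega$ for a closed $\omega\in F^{k+1}\Omega^{n+1}(X)$, the \emph{curvature}. The components $A^j$ with $j>k$ only serve to fix this representative.

\begin{example}\label{ex:gerbes}
An $S^1$-central extension of Lie groupoids \cite{BX} is a 1-gerbe. In this case $A=B+\gamma$ and $DA=dB+(\delta B-d\gamma)+\delta\gamma$. So a 2-connection over a submersion groupoid is a connective structure on a bundle gerbe.

For general $n$, a normalized cocycle $c:X_n\to S^1$ defines an $m$-gerbe. Its $p$-simplices are the pairs $(x,b)$, where $x\in X_p$ and $b$ is an $m$-cochain on $\Delta^p$ with coboundary $\sigma\mapsto c(x\sigma)$. Extend $c$ to a cocycle in the Deligne complex $\underline{S}^1\to\Omega^1\to\dots\to\Omega^k$. Adding $d\log b$ to its 1-form component then gives a $k$-connection. Every Deligne class is represented by such a cocycle on a suitable hypercover; cf.\ \cite{Bry} for manifolds and \cite{Tu} for simplicial spaces.\eoe
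\end{example}

\subsection{Weak and strict symmetries}

A \emph{multiplicative vector field} on $X$ is an element $v=(v_p)$ of the Lie algebra $\fx(X)=\Gamma(X,TX)$. It acts on $\Omega(X)$ by the operators $L_v$ and $\iota_v$, equal to $L_{v_p}$ and $(-1)^p\iota_{v_p}$ on $X_p$. These satisfy the graded commutation relations
\begin{equation}\label{e:cartan}
[D,\iota_v]=L_v,\qquad [L_v,\iota_w]=\iota_{[v,w]},\qquad[\iota_v,\iota_w]=0 .
\end{equation}

\begin{definition}\label{d:sym}
For an $m$-gerbe $P$ with $k$-connection $A$, let
\[
\fq(P,A)=\{(v,\alpha)\in\fx(P)\oplus\Omega^m_{[1,k]}(P)\mid L_vA\equiv D\alpha\},
\]
with bracket $[(v,\alpha),(w,\beta)]=([v,w],L_v\beta-L_w\alpha)$. Let
\[
\fs(P,A)=\{v\in\fx(P)\mid L_vA^1=\dots=L_vA^k=0\}
\]
be the subalgebra where $\alpha=0$. The dg Lie algebras of \emph{weak} and of \emph{strict symmetries} are
\[
\XX(P;A)=N\fq_\bullet(P,A)\qquad\text{and}\qquad\QQ(P;A)=N\fs_\bullet(P,A).
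\]
\end{definition}

\begin{example}\label{ex:KV}
Let $G$ be a Lie groupoid. An element of $\fx(G^{(r)})$ is a functor $G\times[r]\to TG$ over $G$; it preserves units because these are the only idempotents in a groupoid. So $\fx_\bullet(G)$ is the nerve of Hepworth's category of multiplicative vector fields \cite{Hep}, and $N\fx_\bullet(G)$ is the Lie 2-algebra of \cite{BEL}.

Now let $P$ be a bundle gerbe with $A=B+\gamma$ and $k=2$. The equation $L_vA\equiv D\alpha$ is \eqref{e:weak}. A 1-simplex of $\fx_\bullet(P)$ vanishing at the source vertex is the right-invariant vector field $\vec a$ of a section $a$ of the Lie algebroid. Let $\mathbf a$ be its anchor, and write $\iota_{\vec a}\gamma=t^*\mathsf v_a$, where $t$ is the target map. Then $L_{\vec a}\gamma=t^*(d\mathsf v_a-\iota_{\mathbf a}B)$. So if $\alpha$ vanishes at the source vertex, it equals $\iota_{\mathbf a}B-d\mathsf v_a$ at the other. Thus $\XX(P;A)$ is the Lie 2-algebra of \cite[Proposition 4.8]{KV}, and $\QQ(P;A)$ is its subalgebra
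\begin{equation}\label{e:Q2}
\{a\mid\iota_{\mathbf a}B=d\mathsf v_a\}\longrightarrow\{(\mathbf x,\mathbf p)\mid L_{\mathbf x}B=0,\ L_{\mathbf p}\gamma=0\}.
\end{equation}\eoe
\end{example}

\subsection{Averaging}

Let $f:Y\to X$ be a levelwise surjective submersion. An \emph{averaging} for $f$ is a family of $C^\infty(X_p)$-linear operators $H_S$ on $C^\infty(Y_p)$, for $p\geq 0$ and $S\subset[p]$, such that
\[
H_S1=1,\qquad H_{[p]}=\id,\qquad\operatorname{im}H_\emptyset=C^\infty(X_p),\qquad H_S\,\partial_i^*=\partial_i^*\,H_{S_i}.
\]
Here $S_i\subset[p-1]$ is the preimage of $S$ under the $i$th coface map.

\begin{lemma}\label{l:avg}
If $f$ is an $m$-gerbe or a hypercover, then it has an averaging. For every simplicial vector bundle $V\to X$, the space $\Gamma_\bullet(X,V)$ is then a deformation retract of $\Gamma_\bullet(Y,f^*V)$.
\end{lemma}
\begin{proof}
Write $\Delta^S$ for the face of $\Delta^p$ spanned by $S$, and let $\Delta^T$ be the $i$th facet.

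For a gerbe, let $H_S$ be the average over the compact group $K_{p,S}\subset K_p$ of cocycles that are trivial on $\Delta^S$. A cocycle on $\Delta^T$ that is trivial on $\Delta^{S\cap T}$ extends trivially to $\Delta^S\cup\Delta^T$. This union has contractible components and $m\ge1$. So the extension is a coboundary, and it extends further to $\Delta^p$. Thus $\partial_i$ maps $K_{p,S}$ onto $K_{p-1,S_i}$ and carries Haar measure to Haar measure, as required.

For a hypercover, choose local sections $s_a$ of each matching map and a subordinate partition of unity $\varphi_a$ on its target. The operator $\phi\mapsto\sum\varphi_a\cdot(\phi\circ s_a)$ is left inverse to pullback. By base change it gives an operator $C^\infty(Y_{\Sigma'})\to C^\infty(Y_\Sigma)$ whenever $\Sigma$ is obtained from $\Sigma'$ by removing one maximal face. Define $H_S$ by composing these operators along a chain of subcomplexes from $\Delta^p$ down to $\Delta^S$, and then pulling back to $Y_p$. The operators for two distinct maximal faces commute, so the chain does not matter. Choose one passing through $\Delta^S\cup\Delta^T$. Its first part does not affect functions pulled back along $\partial_i$, and its second part is a base change of a chain defining $H_{S_i}$. Hence $H_S\partial_i^*=\partial_i^*H_{S_i}$. The other conditions are clear.

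Finally, $H_S$ acts on sections of $f^*V_p$, which form the module $C^\infty(Y_p)\otimes_{C^\infty(X_p)}\Gamma(V_p)$, and it commutes with bundle maps over $X_p$. Let $v\in\Gamma_r(Y,f^*V)$ have components $v_\sigma$, where $\sigma:[p]\to[r]$. For $\tau:[r]\to[1]$ put
\[
(H_\tau v)_\sigma=H_{(\tau\sigma)^{-1}(0)}\,v_\sigma .
\]
The last condition on an averaging shows that $H_\tau v$ commutes with the face maps. The formula is simplicial in $(v,\tau)$. It defines a homotopy, fixing $\Gamma_\bullet(X,V)$, from the identity to a retraction onto $\Gamma_\bullet(X,V)$.
\end{proof}

Let $\fq^K\subset\fq$ consist of the pairs $(v,\alpha)$ with each $v_p$ invariant under $K_p$, and put $\XX(P;A)^K=N\fq^K_\bullet(P,A)$.

\begin{proposition}\label{p:inv}
The inclusion $\XX(P;A)^K\to\XX(P;A)$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
Apply Lemma \ref{l:avg} to $V=TP/K$, for which $\pi^*V=TP$, and leave $\alpha$ unchanged. We must check that the homotopy preserves the equation $L_vA\equiv D\alpha$. On $P_p$ with $p<m$ the homotopy does nothing. The only other component, present when $k\ge1$, is $L_{v_m}A^1=\delta\alpha^1$ on $P_m$. It is preserved because $A^1$ and $\delta\alpha^1$ are $S^1$-invariant.
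\end{proof}

\begin{remark}
For bundle gerbes, multiplicative vector fields are automatically invariant; see \cite[Proposition 3.8]{KV} and \cite[Lemma 2.2]{SW}. Lemma \ref{l:avg} is a relative, simplicial form of the averaging argument for proper groupoids in \cite{Cra}.\eoe
\end{remark}

\subsection{The cotangent presentation}

Let $\mathcal I=\{q\ge0\mid1\le m-q\le k\}$, so that $\Omega^m_{[1,k]}(X)=\bigoplus_{q\in\mathcal I}\Omega^{m-q}(X_q)$. A point of $\hat X_p$ consists of $x\in X_p$ together with covectors
\[
\eta_\sigma\in\textstyle\bigwedge^{m-q}T^*_{x\sigma}X_q\qquad\text{for all $q\in\mathcal I$ and all injective monotone }\sigma:[q]\to[p].
\]
Set $\eta_\sigma=0$ if $\sigma$ is not injective. The rule $(x,\eta)\theta=(x\theta,(\eta_{\theta\sigma})_\sigma)$ makes $\rho:\hat X\to X$ a simplicial vector bundle. The $p$th matching map forgets $\eta_{\id}$ if $p\in\mathcal I$, and is a diffeomorphism otherwise. So $\rho$ is a hypercover.

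For $q\in\mathcal I$, the manifold $\hat X_q$ carries the tautological $(m-q)$-form $\rho^*\eta_{\id}$. Let $\lambda\in\Omega^m(\hat X)$ be the sum of these forms.

\begin{definition}
The \emph{cotangent presentation} of $(P,A)$ is the $m$-gerbe $\hat P=\rho^*P$ over $\hat X$, with the $k$-connection $\hat A=\rho^*A+D\lambda$.
\end{definition}

Thus $(\hat P,\hat A)$ is obtained from $(P,A)$ by a refinement followed by a gauge transformation, and its curvature is $\rho^*\omega$. We also write $\rho$ for the hypercover $\hat P\to P$, and $z:P\to\hat P$ for its zero section.

\begin{theorem}\label{t:strict}
For each $(v,\alpha)\in\fq(P,A)$ there is a unique $w\in\fx(\hat P)$ that is $\rho$-related to $v$ and satisfies $L_w\lambda=-\rho^*\alpha$. The map $\Psi(v,\alpha)=w$ embeds the simplicial Lie algebra $\fq_\bullet(P,A)$ in $\fs_\bullet(\hat P,\hat A)$ as a deformation retract of simplicial vector spaces.
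\end{theorem}
\begin{proof}
We first describe all multiplicative vector fields $w$ on $\hat P$. The same description applies to $\hat P^{(r)}$, which is the cotangent presentation of $P^{(r)}$.

Put $\bar w=d\rho\circ w\in\Gamma(\hat P,\rho^*TP)$. For a form $\phi$ on $P_p$, the form $L_w\rho^*\phi$ depends only on $\bar w$; denote it by $L_{\bar w}\phi$. If $h:\hat P_p\to\hat P_p$ is any smooth map over $P_p$, then Cartan's formula gives
\begin{equation}\label{e:nat}
L_{\bar w\circ h}\phi=h^*L_{\bar w}\phi .
\end{equation}
The manifold $\hat P_p$ is the fibre product of $P_p$ with one copy of $\bigwedge^{m-q}T^*X_q$ for each face of dimension $q\in\mathcal I$. So $w$ is determined by $\bar w$ and by the maps $d\eta_{\id}\circ w_q$ on $\hat P_q=\hat X_q$, for $q\in\mathcal I$. These maps can be prescribed freely, subject to covering $\bar w_q$. In local coordinates on $X_q$ we have $\lambda=\sum_I\eta_I\,dx^I$, the free data are the functions $w(\eta_I)$, and
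\[
L_w\lambda=\sum_Iw(\eta_I)\,dx^I+\sum_I\eta_I\,L_{\bar w}dx^I .
\]
The first sum is an arbitrary semibasic form, that is, one annihilated by contraction with $\ker d\rho$. Therefore $w\mapsto(\bar w,-L_w\lambda)$ identifies $\fx(\hat P)$ with the pairs $(\bar w,\alpha)\in\Gamma(\hat P,\rho^*TP)\oplus\Omega^m_{[1,k]}(\hat P)$ such that, for each $q\in\mathcal I$ and in all charts,
\begin{equation}\label{e:star}
\alpha+\sum_I\eta_I\,L_{\bar w}dx^I\quad\text{is semibasic on }\hat X_q .
\end{equation}
Since $L_w\hat A=L_{\bar w}A+DL_w\lambda$, the vector field $w$ is a strict symmetry if and only if
\begin{equation}\label{e:star2}
L_{\bar w}A\equiv D\alpha .
\end{equation}

Pairs pulled back from $P$ satisfy \eqref{e:star}, and they satisfy \eqref{e:star2} exactly when they come from $\fq(P,A)$. This proves that $\Psi$ is well defined and injective. It preserves brackets, because for $w=\Psi(v,\alpha)$ and $w'=\Psi(v',\alpha')$ we have $-L_{[w,w']}\lambda=\rho^*(L_v\alpha'-L_{v'}\alpha)$.

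It remains to construct the deformation. For $\tau:[p]\to[1]$, let $h_\tau:\hat P_p\to\hat P_p$ be the map over $P_p$ that replaces $\eta_\sigma$ by $0$ if $\tau\sigma$ is constantly $1$, and leaves it unchanged otherwise. These maps form a simplicial homotopy over $P$ from the identity to $z\rho$. For a pair $(\bar w,\alpha)$ on $\hat P^{(r)}$ and $\tau:[r]\to[1]$, define a new pair by pulling back the component indexed by $\sigma:[p]\to[r]$ along $h_{\tau\sigma}$. This is the pullback along a simplicial self-map of $\hat P^{(r)}$ over $P^{(r)}$, so it preserves \eqref{e:star2} by \eqref{e:nat}.

To check \eqref{e:star} on the copy of $\hat X_q$ indexed by $\sigma$, put $h=h_{\tau\sigma}$. There are two cases.
\begin{itemize}
\item If $\tau\sigma$ is not constantly $1$, then $h$ fixes $\eta_{\id}$, and hence every $\eta_I$. By \eqref{e:nat}, the new form \eqref{e:star} is the pullback of the old one along $h$, so it is semibasic.
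\item If $\tau\sigma$ is constantly $1$, then $h=z\rho$. Both $h^*\alpha$ and $L_{\bar w\circ h}dx^I$ are then basic, so \eqref{e:star} holds.
\end{itemize}
We obtain a simplicial homotopy of $\fs_\bullet(\hat P,\hat A)$ that fixes the image of $\Psi$. It runs from the identity to $\rho^*z^*$, which takes values in that image.
\end{proof}

\begin{remark}
The ingredients of $\Psi$, namely cotangent lifts and fibre translations, are classical for magnetic cotangent bundles and multimomentum phase spaces. Note that $\Psi$ need not be onto. For instance, let $X$ be the pair groupoid of $U$, $n=k=2$, and $P$ trivial. Then every Hamiltonian vector field on $T^*U$ lifts to a strict symmetry of $\hat P$, and most of these are not projectable to $U$.\eoe
\end{remark}

\section{Poisson $L_\infty$-algebras}\label{s:poisson}

We now define the Poisson $L_\infty$-algebra of a closed form $\omega\in F^{k+1}\Omega^{n+1}(X)$. We check that it agrees with Rogers' algebra over a manifold, and that it is unchanged by hypercovers.

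\subsection{Definition and comparison with Rogers' algebra}

The space of \emph{Hamiltonian pairs} is
\[
\fh(X,\omega)=\{(v,\beta)\in\fx(X)\oplus\Omega^{m}_{\le k}(X)\mid\iota_v\omega+D\beta\equiv0\}.
\]
Let $\fl(X,\omega)$ be the complex
\[
\Omega^0_{\le k}(X)\xrightarrow{D}\cdots\xrightarrow{D}\Omega^{m-1}_{\le k}(X)\xrightarrow{(0,D)}\fh(X,\omega),
\]
with $\fh$ in degree zero. For $x_i=(v_i,\beta_i)$ in degree zero and $\phi$ in positive degree, set
\begin{align*}
l_2(x_1,x_2)&=([v_1,v_2],\,L_{v_1}\beta_2-L_{v_2}\beta_1+\iota_{v_1}\iota_{v_2}\omega),\\
l_2(x_1,\phi)&=-l_2(\phi,x_1)=L_{v_1}\phi,\\
l_j(x_1,\dots,x_j)&=\iota_{v_1}\cdots\iota_{v_j}\omega\qquad(j\ge3).
\end{align*}
All other brackets of arity at least two are zero.

To verify the $L_\infty$-identities, and to construct morphisms, we use twisting cochains. For an $L_\infty$-algebra $E$, let $Q$ be the Chevalley--Eilenberg differential on cochains with trivial coefficients. A morphism $E\to E'$ is an $E'$-valued cochain of total degree one, without constant term, that solves the Maurer--Cartan equation of $E'$.

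Let $\xi$ be such a cochain with values in $\fx(X)$, so that $Q\xi+\frac12[\xi,\xi]=0$. With Koszul signs, $\iota_\xi$ and $L_\xi$ act on $\Omega(X)$-valued cochains with degrees $0$ and $1$. By \eqref{e:cartan},
\[
[\iota_\xi,Q+D]=L_\xi+\tfrac12\iota_{[\xi,\xi]},\qquad[\iota_\xi,L_\xi]=-\iota_{[\xi,\xi]},\qquad[\iota_\xi,\iota_{[\xi,\xi]}]=0 .
\]
It follows that
\begin{equation}\label{e:conj}
\nabla:=Q+D+L_\xi=e^{\iota_\xi}\,(Q+D)\,e^{-\iota_\xi}.
\end{equation}
This is a form of the Mathai--Quillen conjugation. The resulting cocycles also underlie the treatment of homotopy moment maps in \cite{FLZ}.

Take $E=\fx(X)$ and $\xi=\id$. By \eqref{e:conj}, $e^{\iota_\xi}\omega$ is a cocycle with values in the dg module $\Omega(X)$, and its constant term vanishes modulo $F^{k+1}$. It therefore defines an abelian $L_\infty$-extension of $\fx(X)$ by $\Omega_{\le k}(X)$, shifted so that $\Omega^m_{\le k}$ has degree zero. The Maurer--Cartan equation of this extension, for a pair $(\xi,b)$, is
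\begin{equation}\label{e:MC}
Q\xi+\tfrac12[\xi,\xi]=0,\qquad\nabla b\equiv e^{\iota_\xi}\omega .
\end{equation}
Its positive-degree part and its degree-zero cycles form $\fl(X,\omega)$, with the brackets above. So $\fl(X,\omega)$ is an $L_\infty$-algebra. For non-negatively graded $E$, the solutions of \eqref{e:MC} are the morphisms $E\to\fl(X,\omega)$.

\begin{definition}
The \emph{Poisson $L_\infty$-algebra} $\LL(X,\omega)$ is the total complex of $N\fl_\bullet(X,\omega)$.
\end{definition}

Each positive-degree term of $\fl_\bullet$ is a contractible simplicial vector space. Consequently
\begin{equation}\label{e:hL}
N\fh_\bullet(X,\omega)\hookrightarrow\LL(X,\omega)\quad\text{is a quasi-isomorphism of complexes.}
\end{equation}

For a closed $(n+1)$-form $\omega$ on a manifold $M$, Rogers' algebra $L_\infty(M,\omega)$ \cite{Rog,FRS} has underlying complex
\[
C^\infty(M)\to\dots\to\Omega^{n-2}(M)\to\{(v,\beta)\mid\iota_v\omega+d\beta=0\}.
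\]
Its higher brackets vanish unless all arguments have degree zero. They are then given by $-(-1)^{\binom{j+1}2}\iota_{v_j}\cdots\iota_{v_1}\omega$, with vector field component $[v_1,v_2]$ when $j=2$.

\begin{proposition}\label{p:rogers}
For $k=n$ there is a canonical quasi-isomorphism $L_\infty(M,\omega)\to\LL(M,\omega)$.
\end{proposition}
\begin{proof}
Let $(\xi,b')$ be the twisting cochain of the identity of $L_\infty(M,\omega)$. Rogers' brackets say that $(Q+d)b'=(1-e^{-\iota_\xi})\omega$. By \eqref{e:conj}, the pair $(\xi,e^{\iota_\xi}b')$ solves \eqref{e:MC}. We obtain morphisms $L_\infty(M,\omega)\to\fl(M^{(r)},\omega)$ compatible with the simplicial structure maps. Their linear parts are induced by the inclusion of the de Rham complex of $M$ in $\Omega(M^{(r)})$, which is a quasi-isomorphism modulo $F^{n+1}$. Since $\fx(M^{(r)})=\mathfrak X(M)$, they are quasi-isomorphisms for every $r$, and the claim follows.
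\end{proof}

\subsection{Change of presentation}

For a hypercover $f:Y\to X$, let $\fx(f)$ be the Lie algebra of pairs of $f$-related multiplicative vector fields. Define $\fl(f)$ in the same way as $\fl(X,\omega)$, using forms on $X$ but with $\fx(f)$ in place of $\fx(X)$. If $P\to X$ is a gerbe, define $\fq(f)$ from $\fq(P,A)$ in the same way, using the hypercover $f^*P\to P$.

\begin{proposition}\label{p:morita}
The strict morphisms
\begin{gather*}
\fl_\bullet(X,\omega)\leftarrow\fl_\bullet(f)\rightarrow\fl_\bullet(Y,f^*\omega),\\
\fq_\bullet(P,A)\leftarrow\fq_\bullet(f)\rightarrow\fq_\bullet(f^*P,f^*A)
\end{gather*}
induce quasi-isomorphisms of total complexes.
\end{proposition}
\begin{proof}
The simplicial vector space $\fx_\bullet(f)$ is the fibre product of
\[
\fx_\bullet(Y)\longrightarrow\Gamma_\bullet(Y,f^*TX)\longleftarrow\fx_\bullet(X).
\]
The matching maps of $f$ are submersions, so $TY\to f^*TX$ is a trivial Kan fibration. Hence the left arrow is a trivial fibration, by Lemma \ref{l:lift}. The right arrow is a weak equivalence, by Lemma \ref{l:avg}. So both projections from $\fx_\bullet(f)$ are weak equivalences.

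Now $\fh_\bullet$ and $\fq_\bullet$ have the form $\fp$ of Lemma \ref{l:les}, with $c(v)=-\iota_v\omega$ and $c(v)=L_vA$ respectively. The result follows from cohomological descent, the five lemma and \eqref{e:hL}.
\end{proof}

For Lie groupoids, the invariance of $N\fx_\bullet$ used here is due to \cite{Hep,BEL}.

\section{Kostant's theorem and its applications}\label{s:main}

This section proves the main theorem. We then specialize it to manifolds, where we also obtain a lower bound on the size of the presentation, and to shifted symplectic structures.

\subsection{The main theorem}

\begin{theorem}\label{t:main}
Let $X$ be a simplicial manifold, $n\ge2$ and $0\le k\le n$. Let $P\to X$ be an $(n-1)$-gerbe with $k$-connection $A$ and curvature $\omega$, and let $(\hat P,\hat A)$ be its cotangent presentation. Then every arrow in
\[
\LL(X,\omega)\xleftarrow{\ \Phi\ }\XX(P;A)^K\hookrightarrow\XX(P;A)\xrightarrow{\ \Psi\ }\QQ(\hat P;\hat A)\hookrightarrow\XX(\hat P;\hat A)
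\]
is a quasi-isomorphism. Here $\Phi$ is induced by a simplicial $L_\infty$-morphism with components
\[
\Phi_1(v,\alpha)=(\pi_*v,\ \iota_vA-\alpha),\qquad\Phi_j=\pm\iota_{v_1}\cdots\iota_{v_j}A\quad(j\ge2),
\]
and the other arrows are morphisms of dg Lie algebras.
\end{theorem}
\begin{proof}
The second and third arrows are quasi-isomorphisms by Proposition \ref{p:inv} and Theorem \ref{t:strict}. In the next two steps we write $P$ for any of the gerbes $P^{(r)}$; the formulas commute with the simplicial structure maps in $r$.

\emph{Construction of $\Phi$.} Let $(\xi,a)$ be the twisting cochain of the identity of the Lie algebra $\fq^K(P,A)$. The formula for the bracket says $Qa+L_\xi a=0$. The equation $L_vA\equiv D\alpha$ says $L_\xi A+Da\equiv0$, the sign arising because $a$ is a 1-cochain. Since $DA\equiv0$, we get $\nabla(A+a)\equiv0$. On the other hand, \eqref{e:conj} gives $\nabla e^{\iota_\xi}A=e^{\iota_\xi}\pi^*\omega$. Hence
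\[
b=(e^{\iota_\xi}-1)A-a\qquad\text{satisfies}\qquad\nabla b\equiv e^{\iota_\xi}\pi^*\omega .
\]
For invariant $v$, the element $\iota_vA$ is basic: its component on $P_m$ is an invariant function, and its other components live on $P_p=X_p$ with $p<m$. So $b$ takes values in basic forms, and $(\pi_*\xi,b)$ solves \eqref{e:MC}. This defines $\Phi$, including its signs.

\emph{The map $\Phi_1:\fq^K(P,A)\to\fh(X,\omega)$ is bijective.} Let $(u,\beta)$ be a Hamiltonian pair. In any preimage $(v,\alpha)$ we must have $v_p=u_p$ for $p<m$, and $v_m$ must be given by Kostant's formula
\[
v_m=\operatorname{Lift}_{A^1}(u_m)+(-1)^m\beta^0\,\tfrac{\partial}{\partial\theta}.
\]
For $p>m$, choose any invariant lift $w$ of $u_p$ to $P_p$. For each $m$-face $\sigma$ of $\Delta^p$, the image of $w$ in $TP_m$ differs from $v_m$ by $c_\sigma\frac{\partial}{\partial\theta}$, where $c_\sigma\in C^\infty(X_p)$. At a point $x\in X_p$, the coboundary of the cochain $c=(c_\sigma)$ on an $(m+1)$-face $\varrho$ is
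\[
\big(\omega^1(u_{m+1})-(-1)^m\delta\beta^0\big)(x\varrho)=(-1)^{m+1}(\iota_u\omega+D\beta)^0(x\varrho)=0 .
\]
Here we used $\delta A^1=\pi^*\omega^1$. So $c$ takes values in $\operatorname{Lie}(K_p)$, and $v_p=w-c$ is an invariant lift of $u_p$ related to $v_m$ by every $m$-face.

A tangent vector to $P_p$ is determined by its images in $TX_p$ and under the $m$-faces. It follows that $v_p$ is unique and that $v=(v_p)$ is multiplicative. Finally $\alpha=\iota_vA-\beta$ has no function component, and $L_vA-D\alpha=\pi^*(\iota_u\omega+D\beta)\equiv0$. Thus $(u,\beta)$ has exactly one preimage. By \eqref{e:hL}, $\Phi$ is a quasi-isomorphism.

\emph{The last arrow.} Consider the composite
\[
\fq_\bullet(P,A)\longrightarrow\fq_\bullet(\rho)\longrightarrow\fq_\bullet(\hat P,\rho^*A)\longrightarrow\fq_\bullet(\hat P,\hat A).
\]
The first map sends $(v,\alpha)$ to $(\Psi(v,\alpha),v,\alpha)$, and is a section of a weak equivalence from Proposition \ref{p:morita}. The second is a weak equivalence by the same Proposition. The third is the isomorphism $(w,\alpha)\mapsto(w,\alpha+L_w\lambda)$. The composite is $(v,\alpha)\mapsto(\Psi(v,\alpha),0)$. As $\Psi$ is a weak equivalence onto $\fs_\bullet(\hat P,\hat A)$, the inclusion $\fs_\bullet(\hat P,\hat A)\to\fq_\bullet(\hat P,\hat A)$ is one too.
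\end{proof}

\begin{remark}
For a bundle gerbe with $k=2$, choose $g$ with $\delta g=\iota_{\mathbf p}\gamma$. Then $\iota_vA-\alpha+Dg=\iota_{\mathbf x}B-\alpha+dg$, which is the Hamiltonian form assigned to $(\mathbf x,\mathbf p;\alpha,g)$ by the butterfly of \cite{KV}. For $k=1$ and $k=0$, the weak symmetries of a bundle gerbe are compared in \cite{DK} with the Courant and Atiyah Lie 2-algebras. At the level of groups, quantomorphisms of gerbes over general smooth stacks are studied in \cite{FRS2}, where the infinitesimal computation is made for manifolds.\eoe
\end{remark}

\subsection{Gerbes over manifolds}

Theorem \ref{t:main} and Propositions \ref{p:rogers} and \ref{p:morita} give the following.

\begin{corollary}\label{c:mfd}
Let $\omega$ be a closed $(n+1)$-form on a manifold $M$. Let $P$ be an $(n-1)$-gerbe over a hypercover of $M$, with an $n$-connection $A$ whose curvature is the pullback of $\omega$. Then $L_\infty(M,\omega)\simeq\QQ(\hat P;\hat A)$.
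\end{corollary}

Since quasi-isomorphisms are invertible up to homotopy, a homotopy moment map $\mathfrak g\to L_\infty(M,\omega)$ lifts to an $L_\infty$-action of $\mathfrak g$ by vector fields preserving $\hat A$ exactly. This strengthens the lifting of \cite[Section 5.2]{KV}.

Call a bundle gerbe with connective structure \emph{strict} if the inclusion of \eqref{e:Q2} in its Lie 2-algebra of weak symmetries is a quasi-isomorphism.

\begin{theorem}\label{t:sharp}
Every bundle gerbe with connective structure over a $d$-manifold $M$ is isomorphic to a strict one whose submersion $U\to M$ has $\dim U=2d$. If $d=3$ and the curvature $\chi$ is a volume form, then every strict bundle gerbe with curvature $\chi$ has $\dim U\ge6$.
\end{theorem}
\begin{proof}
The given gerbe is isomorphic to one defined by \v Cech data on a cover $\{U_i\}$. The cotangent presentation of the latter is a bundle gerbe with submersion $\bigsqcup T^*U_i\to M$, and the trivial circle bundle with connection form $\lambda$ relates the two connective structures. It is strict by Theorem \ref{t:main}.

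Now let $\chi$ be a volume form on a 3-manifold, and suppose a strict gerbe has submersion $\varpi:U\to M$ with fibres of dimension at most $2$. Every Hamiltonian vector field on $M$ lifts to a weak symmetry, and boundaries cover the zero vector field. By strictness, every Hamiltonian vector field therefore lifts to a vector field on $U$ preserving $B$. As $dB=\varpi^*\chi\ne0$, the open set $U'=\{B\ne0\}$ is not empty. Fix $y\in U'$, and put $x=\varpi(y)$ and $V=\ker d\varpi_y$.

Let $\mathfrak a$ be the Lie algebra of projectable vector fields that preserve $B$ and whose projection vanishes at $x$. Let $\mathfrak b\subset\mathfrak a$ consist of those vanishing at $y$. Then $\mathfrak b$ acts on $T_yU$, preserving $V$ and annihilating $B_y$, and evaluation at $y$ is a $\mathfrak b$-equivariant injection $\mathfrak a/\mathfrak b\to V$. The linear isotropy map $\mathfrak a\to\mathfrak{sl}(T_xM)=\mathfrak{sl}_3$ is onto. Indeed, in coordinates where $\chi$ is constant, a traceless linear vector field agrees near $x$ with a Hamiltonian one, as one sees by cutting off a Hamiltonian form. So the image $\mathfrak c$ of $\mathfrak b$ in $\mathfrak{sl}_3$ has codimension at most $2$. Hence $\mathfrak c$ is either $\mathfrak{sl}_3$, or the stabilizer of a line or of a plane.

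If $\mathfrak c$ is such a stabilizer, it has codimension $2$, and so $V\cong\mathfrak a/\mathfrak b\cong\mathfrak{sl}_3/\mathfrak c$. Choose $w\in\mathfrak b$ whose image is central in a Levi factor of $\mathfrak c$ and has eigenvalues $2,-1,-1$. Then $w$ acts on $V$ as $3$ or as $-3$. No two eigenvalues of $w$ on $T_yU$ add up to zero, so $B_y=0$. This is a contradiction.

Thus $\mathfrak c=\mathfrak{sl}_3$. By Levi's theorem, the image of $\mathfrak b$ in $\mathfrak{gl}(T_yU)$ contains a copy of $\mathfrak{sl}_3$ mapping isomorphically to $\mathfrak{sl}(T_xM)$. It acts trivially on $V$, since $\dim V\le2$, and so $T_yU\cong T_xM\oplus V$ as a representation. Every invariant 2-form lies in $\bigwedge^2V^*$. Therefore, at every point of $U'$, the form $B$ has rank $2$ and its kernel is complementary to the fibres. For local sections $u_1,u_2,u_3$ of this kernel, the usual formula for $d$ gives $dB(u_1,u_2,u_3)=0$. This contradicts $dB=\varpi^*\chi$.
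\end{proof}

In particular, six is the least possible dimension for the basic gerbe on $SU(2)$, and none of its \v Cech presentations is strict. We do not determine the least dimension for $d>3$.

\subsection{Shifted symplectic structures}\label{ss:shifted}

Let $X$ be a Lie $\infty$-groupoid and let $k=1$. Then $\omega$ has leading term $\omega^2\in\Omega^2(X_m)$, with $\delta\omega^2=0$. For $x\in X_0$, the tangent spaces at the degenerate simplices on $x$ form a simplicial vector space $T_xX$. The shuffle map followed by $\omega^2$ defines pairings
\begin{equation}\label{e:pair}
\pi_i(T_xX)\otimes\pi_{m-i}(T_xX)\longrightarrow\RR .
\end{equation}
We call $\omega$ \emph{$m$-shifted symplectic} if these are perfect for all $x$ and all $i\in\ZZ$. This is the non-degeneracy condition of \cite{CZ}. A gerbe with 1-connection and curvature $\omega$ is the smooth version of a prequantization in the sense of \cite{Saf}.

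\begin{theorem}\label{t:shifted}
Let $\omega$ be $m$-shifted symplectic and let $(P,A)$ be a prequantization. Then the dg Lie algebra $\QQ(\hat P;\hat A)$ of multiplicative vector fields preserving the 1-form $\hat A^1$ has homology
\[
H_i\,\QQ(\hat P;\hat A)\cong H^{m-i}\big(C^\infty(X_\bullet),\delta\big),\qquad i\ge0 .
\]
The bracket on $H_0$ is represented by $\{f,g\}=L_{v}g$, where $(v,\beta)$ is any Hamiltonian pair with $\beta^0=f$.
\end{theorem}
\begin{proof}
A Hamiltonian pair consists of $v\in\fx(X)$, $f\in C^\infty(X_m)$ and $\beta^1\in\Omega^1(X_{m-1})$ such that
\[
\delta f=0,\qquad\iota_{v_m}\omega^2+df+(-1)^m\delta\beta^1=0 .
\]
Consider the map $(v,f,\beta^1)\mapsto f$ from $\fh_\bullet$ to the $m$-cocycles of $C^\infty(X^{(\bullet)})$. By Proposition \ref{p:app} and Lemma \ref{l:les}, every class in $H^m(\Omega^1(X_\bullet))$ is represented by some $\iota_{v_m}\omega^2$, so this map is onto. By the same two results its kernel is contractible. Theorem \ref{t:main}, \eqref{e:hL} and Lemma \ref{l:les} now give the homology.

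The function component of $l_2$ on two Hamiltonian pairs is $L_{v_1}f_2-L_{v_2}f_1-\omega^2(v_1,v_2)$, with the vector fields taken on $X_m$. Contracting the equation for $v_1$ with $v_2$ shows that the last two terms add up to a coboundary.
\end{proof}

\begin{example}
For $m=1$ the theorem applies to prequantized quasi-symplectic groupoids \cite{Xu}. Take the conjugation groupoid of a compact Lie group $G$ at an integral level, which is the target of quasi-Hamiltonian moment maps. Its differentiable cohomology vanishes in positive degrees \cite{Cra}. So the symmetries have $H_1=C^\infty(G)^G$ and $H_0=0$.

For a prequantized symplectic groupoid with connected, simply connected source fibres, the van Est theorem \cite{Cra} identifies $H_1$ with the Casimir functions and $H_0$ with the first Poisson cohomology of the base.\eoe
\end{example}

\appendix

\section{A consequence of non-degeneracy used in Theorem \ref{t:shifted}}

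We show that pointwise non-degeneracy gives an equivalence between vector fields and shifted 1-forms.

\begin{proposition}\label{p:app}
Let $X$ be a Lie $\infty$-groupoid, and let $\omega^2\in\Omega^2(X_m)$ satisfy $\delta\omega^2=0$. If the pairings \eqref{e:pair} are perfect, then $v\mapsto\iota_{v_m}\omega^2$ is a weak equivalence from $\fx_\bullet(X)$ to the $m$-cocycles of $(\Omega^1(X^{(\bullet)}),\delta)$.
\end{proposition}
\begin{proof}
For $x\in X_p$, put $C^q_x=\prod_{\sigma}T^*_{x\sigma}X_q$, where $\sigma$ runs over all monotone maps $[q]\to[p]$. The rule $(\phi\theta)_\sigma=\phi_{\theta\sigma}$ and the differential $\delta$ make $C^*$ a complex of simplicial vector bundles over $X$. For $\Sigma\subset\Delta^p$, let $C_x(\Sigma)$ be the quotient in which $\sigma$ runs over $\Sigma$. Each $C^q\to X$ is a trivial Kan fibration, since elements of $C^q_x(\partial\Delta^p)$ extend by zero.

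\emph{Step 1: restriction $C_x\to C_x(\Lambda^p_j)$ to a horn is a quasi-isomorphism.} The kernel is dual to the chain complex $\bigoplus T_{x\sigma}X_q$, summed over those $\sigma$ that take every value other than $j$ at least once. Filter this complex by the total multiplicity of the values other than $j$. Each graded piece is a sum of chain complexes of augmented simplicial vector spaces, in which only the multiplicity of $j$ varies. Their matching maps restrict a tangent vector at $x\sigma$ to the union of the facets opposite the points of $\sigma^{-1}(j)$. This is a non-empty proper set of facets, so the inclusion of their union is anodyne. Since the horn maps of $X$ are submersions, $TX\to X$ is a Kan fibration. So the matching maps are onto, and the graded pieces are acyclic.

A simplex is built from any vertex by filling horns, so restriction of $C_x$ to a vertex is also a quasi-isomorphism. At a vertex $x$, the complex $C_x$ is dual to the chain complex of $T_xX$. By non-degeneracy, $H^{m+1}(C_x)=0$ there, and hence for all simplices $x$. The ranks of $\delta$ on $C^m$ and $C^{m+1}$ are lower semicontinuous and add up to the rank of $C^{m+1}$, so they are locally constant. Thus the cocycles $Z\subset C^m$ form a simplicial vector bundle. By Step 1, both $Z\to X$ and $\delta:C^{m-1}\to Z$ are Kan fibrations.

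\emph{Step 2: the map $\omega^\flat:TX\to Z$, $u\mapsto(\iota_{u\sigma}\omega^2)_\sigma$, induces a weak equivalence on $\Gamma_\bullet$.} The map
\[
\Theta=\omega^\flat+\delta:TX\oplus C^{m-1}\longrightarrow Z
\]
is a Kan fibration: to fill a horn, first fill it in $TX$, and then use $\delta:C^{m-1}\to Z$.

The fibre of $Z$ over a vertex $x$ consists of the $m$-cocycles of the admissible complex dual to the chains of $T_xX\otimes\RR[\Delta^\bullet]$. By Lemma \ref{l:les}, its $i$th homotopy group is $\pi_{m-i}(T_xX)^*$. Explicitly, a cocycle $\phi$ on $T_xX\otimes\RR[\Delta^i]$ that vanishes over $\partial\Delta^i$ corresponds to the functional $b\mapsto\pm\phi(b\times\Delta^i)$, where $\times$ is the shuffle product. (The Leibniz rule for $\times$ shows that this formula commutes, up to sign, with the connecting maps in that lemma.) So $\omega^\flat$ induces the pairings \eqref{e:pair} up to sign.

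Hence $\Theta$ is a weak equivalence on fibres over $X$, and therefore a trivial Kan fibration. Lemma \ref{l:lift} shows that $\Gamma_\bullet(\Theta)$ is a weak equivalence and that every $\Gamma_\bullet(X,C^q)$ is contractible. This proves Step 2.

\emph{Step 3: evaluation at $\sigma=\id$ is a quasi-isomorphism $e:\Gamma(X,C^*)\to\Omega^1(X_*)$, for any simplicial manifold $X$.} An element of $\Gamma(X,C^q)$ is freely determined by its components with $\sigma$ surjective. So it is a section of the pullback of $T^*X_q$ to
\[
\tilde X_q=\bigsqcup_{[q]\twoheadrightarrow[p]}X_p .
\]
View a point of $\tilde X_q$ as a pair $(y,R)$, where $R$ is a partition of $[q]$ into intervals and $y\in X_q$ lies in the image of the corresponding degeneracy. Pulling back $y$ and $R$ makes $\tilde X$ a simplicial manifold over $X$, and the differential on $\Gamma(X,C^*)$ is its simplicial differential. The partitions into singletons define a section $s:X\to\tilde X$ commuting with faces, and $e=s^*$.

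For $\tau:[q]\to[1]$, modify $R$ by splitting off every point of $\tau^{-1}(1)$ as a singleton. This gives a map $\tilde X\times\Delta^1\to\tilde X$ over $X$ that commutes with faces. It restricts to the identity at one end and to $s\circ\mathrm{pr}$ at the other. Pullback along this map, followed by the prism operator, is a chain homotopy between the identity and $\mathrm{pr}^*e$. Since $e\,\mathrm{pr}^*=\id$, Step 3 follows.

Applying Step 3 to every $X^{(r)}$ shows that $e$ is a quasi-isomorphism between admissible complexes. By Lemma \ref{l:les}, it is a weak equivalence on $m$-cocycles. Finally $e(\omega^\flat v)=\iota_{v_m}\omega^2$, so Step 2 completes the proof.
\end{proof}

\end{document}
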